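# Orthogonal 3D Shapes of Theta Graphs and Partial 2-Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A three-dimensional orthogonal shape is a graph whose edges have prescribed axis-parallel directions. It is simple if it has an intersection-free drawing with these directions. Simple shapes of cycles have been characterized (Di Battista et al., 2012) and simplicity testing is NP-complete in general (Patrignani, 2008), but the problem has remained open already for theta graphs (Di Giacomo et al., 2002). We give a necessary and sufficient condition for simplicity that can be tested in polynomial time for theta graphs, and for all graphs of bounded cyclomatic number. We also prove that simplicity testing is NP-complete for partial 2-trees of maximum degree four. The test compares the spirality along each coplanar path of the shape with the spirality of a normal curve in a grid of constant size.

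## 1 Introduction

A *shape* prescribes one of the six axis-parallel directions for every edge of a graph. *Simplicity testing* asks whether the edge lengths can be chosen so that the graph is drawn without intersections. In the plane, a drawing exists exactly when the shape has an embedding whose faces have the correct angle sums [13, 14]. This fact underlies the topology-shape-metrics approach to orthogonal drawing. Finding a three-dimensional counterpart is one of the open problems collected by Brandenburg et al. [3].

Di Battista et al. determined which points can be reached by a path of given shape [5] and characterized the simple shapes of cycles [4]. The next case is that of *theta graphs*, which consist of three internally disjoint paths between two vertices. Di Giacomo, Liotta, and Patrignani showed that a theta shape can fail to be simple although its three cycles are simple, and they gave a sufficient condition for simplicity [7, 8]. Patrignani proved NP-completeness for general graphs [10]. To our knowledge, no polynomial-time test was known for theta graphs, and no hardness result was known for graphs of bounded treewidth.

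We resolve both cases.

- We characterize the simple shapes by a condition that can be tested in polynomial time for theta graphs and for every fixed cyclomatic number. More generally, the test is polynomial if the treewidth is bounded and every *flat* (a maximal connected part that the directions force into an axis-parallel plane) contains a bounded number of vertices of degree at least three.

- We show that neither of the last two hypotheses can be dropped, unless P = NP. In particular, simplicity testing is NP-complete for partial 2-trees of maximum degree four.

The test uses spirality, introduced by Di Battista, Liotta, and Vargiu [6], together with the planar realization theorem [13, 14] and the classical encoding of normal curves by counting arcs (see, e.g., [11]). Enumerating curve systems through such counts also appears in Schrijver's algorithm for planar disjoint paths [12]. Our main subproblem is to draw a planar shape with a few vertices at given positions. It differs from the extension problem of Bhore et al. [1], where the shapes of the missing edges are free. The degree of our polynomial is large, and we return to this in the final section.

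## 2 Preliminaries

Graphs have no loops or multiple edges. A *direction* is one of $\pm x,\pm y,\pm z$. A *shape* is a graph in which each edge has two opposite directions, one for each way of traversing it, and the edges leaving any vertex have distinct directions. The last requirement only excludes inputs with an unavoidable overlap.

A *drawing* maps the vertices to points of $\mathbb R^3$ so that each edge is a segment of positive length with its prescribed direction. It is *simple* if any two elements (vertices or edges) that share no vertex are disjoint. A shape is *simple* if it has a simple drawing. A *rescaling* applies an increasing bijection of $\mathbb R$ to each coordinate. Rescalings preserve simple drawings. Thus a simple $n$-vertex shape can be drawn with coordinates in $\{1,\dots,n\}$, and simplicity testing is in NP.

A *branch vertex* has degree at least three. A *corner* is a vertex of degree two whose edges are perpendicular. The *cyclomatic number* of a connected graph is $|E|-|V|+1$, so it equals two for a theta graph. A *partial 2-tree* is a graph of treewidth at most two.

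**Flats.** For an axis $a$, an *$a$-flat* of a shape $G$ is a connected component of the graph obtained by deleting the edges parallel to $a$. This extends the notion used for paths and cycles in [4, 5]. A flat is *proper* if it has two perpendicular edges. We write $\beta(G)$ for the largest number of branch vertices of $G$ in one flat.

**Lemma 1.** *A shape is simple if and only if it has a drawing whose restriction to every flat is simple.*

*Proof.* Necessity is clear. For sufficiency, note that a drawing assigns a single $a$-coordinate to each $a$-flat, and that these values are constrained only by one strict inequality per edge. A small perturbation of the values therefore gives another drawing, in which disjoint elements remain disjoint. Perturb so that, for each axis $a$, distinct $a$-flats have distinct values.

Suppose that two elements meet. Some axis $a$ is parallel to neither of them. Each element lies in an $a$-flat, and the two flats have the same value, so they coincide. Since this flat is drawn simply, the two elements share a vertex. ∎

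**Planar shapes.** A shape is *planar* if it only uses $\pm x$ and $\pm y$. The *turn number* of a path or cycle is its number of right turns minus its number of left turns. A simple orthogonal polygon traversed clockwise has turn number 4. We need the following converse.

**Lemma 2** ([13, 14]). *Let $\Omega$ be a connected planar shape with a plane embedding in which the cyclic order of the edges at each vertex agrees with their directions. Suppose that every face, including the outer one, is bounded by a cycle whose clockwise turn number is 4. Then $\Omega$ has a simple drawing, which can be computed in polynomial time.*

## 3 Simplicity Testing with Few Branch Vertices per Flat

By Lemma 1, flats interact only through the vertices they share. We first decide whether a flat can be drawn when these vertices have given positions (Section 3.1). We then combine the flats by dynamic programming (Section 3.2).

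### 3.1 Spirality of Pinned Flats

A *pinned flat* is a connected planar shape $F$ with a nonempty set $K$ of vertices, called *pins*, such that every vertex outside $K$ is a corner and every component of $F-K$ has an edge. The components of $F-K$ are paths, which we call *strands*. Each of the two *ends* of a strand is adjacent to exactly one pin. Let $F_0$ be the subgraph formed by the pins and their incident edges, so that its vertices are the pins and the ends.

Orient each strand arbitrarily and let $e_1,\dots,e_\ell$ be its edges. The *spirality* $\sigma_j$ of $e_j$ is the turn number of the subpath $e_1,\dots,e_j$. In particular, $\sigma_1=0$.

Let $n=|V(F)|$ and $k=|K|$, and fix an injective placement $\varphi:K\to\mathbb R^2$. We say that $\varphi$ *extends* if some simple drawing of $F$ agrees with it.

Choose an axis-parallel rectangle with all pins in its interior, and cut it along the horizontal and vertical lines through the pins. The resulting *grid* has at most $(k+1)^2$ rectangular *cells*, each with four *sides*. Let $p$ and $q$ be distinct boundary points of a cell $Q$, other than its four corners. We denote by $\kappa_Q(p,q)$ the number of corners of $Q$ passed when going clockwise from $p$ to $q$. Observe that

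$$\kappa_Q(q,p)-2=-(\kappa_Q(p,q)-2). \tag{1}$$

**Routings.** A *routing* for $\varphi$ consists of the following data.

- **(R1)** A position for each end, in the relative interior of a side, which together with $\varphi$ gives a simple drawing of $F_0$. This drawing lies on the grid. The strand edge at an end is perpendicular to the side of that end, and hence points into one cell, the *cell of the end*.
- **(R2)** A finite set of *crossing points*. Each lies in the relative interior of a side shared by two cells, and none lies on the drawing of $F_0$.
- **(R3)** For each cell $Q$, a perfect matching of its *contacts* in which no two pairs alternate along the boundary of $Q$. The contacts of $Q$ are the crossing points on its boundary and the ends whose cell is $Q$.

An end belongs to one matched pair and a crossing point to two. We require that the union of the matchings contains no cycle, not even of length two, and that it connects the two ends of each strand.

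Each strand thus has a *route* $q_0,\dots,q_r$ from its first end to its last. If $q_{i-1}$ and $q_i$ are matched in the cell $Q_i$, put

$$\tau_0=0,\qquad \tau_i=\tau_{i-1}+\kappa_{Q_i}(q_{i-1},q_i)-2 .$$

The routing *fits* if, for every strand, there are indices

$$1=j_0\le j_1\le\dots\le j_r=\ell\qquad\text{with}\qquad \sigma_{j_i}=\tau_i\ \text{ for all } i. \tag{2}$$

For example, a strand with spiralities $0,1,2,1,2,3$ satisfies (2) for the values $0,2,1,3$, but not for $0,2,0,3$.

**Lemma 3.** *If $\varphi$ extends, then it has a fitting routing with at most $kn$ crossing points.*

*Proof.* Take a simple drawing that agrees with $\varphi$, and rescale it into the interior of the rectangle without moving the pins. Both vertices of a strand edge are unpinned corners, so the edge can be shifted slightly in the perpendicular direction. We may therefore assume that no strand edge lies on a grid line.

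The ends now satisfy (R1). All other points where a strand meets the grid are transversal crossings that satisfy (R2), and each edge has at most $k$ of them. They cut the strands into arcs, each inside one cell. The arcs in a cell are disjoint, so they define matchings as in (R3). The union of these matchings traces the strands.

Consider an arc from $p$ to $q$ in a cell $Q$, with turn number $t$. Close it by following the boundary of $Q$ clockwise from $q$ to $p$. This gives a simple clockwise polygon with right turns at $p$, at $q$, and at $4-\kappa_Q(p,q)$ corners of $Q$. Hence $t+2+4-\kappa_Q(p,q)=4$, that is, $t=\kappa_Q(p,q)-2$. Condition (2) follows by letting $e_{j_i}$ be the strand edge that contains $q_i$. ∎

Condition (2) treats the strands separately. The next lemma shows that it nevertheless suffices to draw them together.

**Lemma 4.** *If $\varphi$ has a fitting routing, then $\varphi$ extends.*

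*Proof.* We build a planar shape $\Omega$ that contains both $F$ and the grid. Start with the grid, subdivided at all ends and crossing points, and attach each strand at its ends. For $0<i<r$, subdivide $e_{j_i}$ and identify the new vertex with $q_i$. Several subdivisions of one edge are made in the order of the route.

By (2), the *piece* of the strand from $q_{i-1}$ to $q_i$ has turn number $\kappa_{Q_i}(q_{i-1},q_i)-2$. Embed each piece as a curve in its cell $Q_i$. By (R3), this can be done without crossings. We check the hypotheses of Lemma 2.

*Vertices.* We claim that each piece starts along the inward normal of its cell and finishes along the outward normal. The first piece of a strand starts inward by (R1). Suppose that a piece from $p$ to $q$ in $Q$ starts inward. Its last direction is the inward normal at $p$, rotated clockwise by $\kappa_Q(p,q)-2$ right angles. This is the outward normal at $q$. If $q$ is a crossing point, it is also the inward normal of the next cell, and the claim follows by induction. Thus the cyclic order agrees with the directions at every contact. Every other vertex has only grid edges or has degree two.

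*Faces.* The outer face is bounded by the rectangle. An inner face lies in a cell $Q$. Its clockwise boundary is a cycle obtained from the boundary of $Q$ by replacing some disjoint stretches with pieces. Replacing the stretch from $p$ to $q$ removes $\kappa_Q(p,q)$ right turns. It adds right turns at $p$ and $q$, and a piece with turn number $\kappa_Q(p,q)-2$. By (1), this holds whichever way the strand is oriented. The turn number therefore remains 4.

Lemma 2 gives a simple drawing of $\Omega$. In this drawing the grid lines are straight and keep their order, so a rescaling returns the pins to their positions under $\varphi$. By (R1) and (R2), the edges of $F_0$ are internally disjoint straight paths of the grid, which meet the strands only at the ends. Deleting the rest of the grid leaves a simple drawing of $F$. ∎

**Normal routings.** Every edge of $F_0$ starts at a pin. Hence, if it meets the relative interior of a side, it covers a segment that contains an endpoint of that side. The uncovered points of a side thus form an interval, possibly empty. In particular, *a side contains at most two ends, and no end lies between two crossing points of the same side.*

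A routing is *normal* if no matched pair consists of two crossing points of the same side.

**Lemma 5.** *A fitting routing with the minimum number of crossing points is normal.*

*Proof.* Suppose that a cell $Q'$ matches two crossing points of one side. The contacts between them on that side are crossing points, and they are matched among themselves. We can therefore choose such a pair $p,p'$ with no contact between them.

Let $Q$ be the other cell at this side, and name the points so that $p'$ follows $p$ clockwise around $Q$. Then $\kappa_Q(p,p')=0$ and $\kappa_{Q'}(p,p')=4$. Let $q$ and $q'$ be the partners of $p$ and $p'$ in $Q$. Since there is no cycle, $q\ne p'$. By (R3), the clockwise order around $Q$ is $q,p,p',q'$.

Delete $p$ and $p'$, and match $q$ with $q'$. Every other pair of $Q$ lies within one of the clockwise stretches from $q$ to $p$, from $p'$ to $q'$, or from $q'$ to $q$. Hence we again have a routing. Moreover,

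$$(\kappa_Q(q,p)-2)+(4-2)+(\kappa_Q(p',q')-2)=\kappa_Q(q,q')-2 .$$

By this identity and (1), the remaining points of the route keep their values $\tau_i$. The new routing still fits, which contradicts minimality. ∎

**Lemma 6.** *A placement $\varphi$ extends if and only if it has a fitting normal routing. This can be tested, and a drawing found if one exists, in $n^{O(k^2)}$ time.*

*Proof.* Lemmas 3–5 give the equivalence and show that $kn$ crossing points suffice. Only the order of the points along the sides matters. There are at most $4k$ ends, so there are $(k+1)^{O(k)}$ choices for (R1).

Divide the contacts of a cell into *groups*: one for the crossing points of each side, and one for each end. There are at most 12 groups, and each is consecutive along the boundary of the cell. In a normal routing no pair lies within a group. By (R3), as we traverse a group clockwise, the partners of its points appear counterclockwise. The matching is therefore determined by the number of pairs between every two groups.

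A normal routing is thus specified by (R1) and by at most $\binom{12}{2}(k+1)^2$ integers between 0 and $kn$. We enumerate all choices. For each one, we check that adjacent cells agree on their number of common crossing points, build the matchings, and verify that they form a routing. We then test (2) by a greedy scan of each strand. This takes polynomial time per choice, and the proof of Lemma 4 supplies the drawing. ∎

### 3.2 Testing Algorithm

A shape is *reduced* if it is connected and each of its vertices is a corner or a branch vertex. It suffices to consider reduced shapes, for the following reasons.

- Connected components can be drawn far apart.
- A vertex of degree at most one can be deleted. It can be restored at a free point, or with a sufficiently short edge.
- A vertex of degree two with collinear edges can be suppressed. If its neighbors are already adjacent, the shape has no drawing and we reject it.

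These operations do not increase the treewidth, the cyclomatic number, or $\beta$. In a reduced shape, every edge is adjacent to a perpendicular edge and so belongs to a proper flat.

**Pins of a reduced shape.** Call a vertex *special* if it is a branch vertex or belongs to at least two proper flats. Any other vertex has both of its edges in its unique proper flat. Consequently, a proper flat without special vertices is a cycle and equals the whole shape. In that case we declare one arbitrary vertex special.

The *pins* are the special vertices and the corners with two special neighbors. Let $K(F)$ be the set of pins in a proper flat $F$.

**Lemma 7.** *For every proper flat $F$ of a reduced shape $G$, the pair $(F,K(F))$ is a pinned flat, up to renaming the axes, and $|K(F)|\le 27\beta(G)+12$.*

*Proof.* The vertices of $F$ that are not special are corners of $F$. Deleting the special vertices leaves paths, and the paths with a single vertex are exactly the additional pins. This proves the first statement.

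For the bound, write $\beta=\beta(G)$ and assume that $F$ is a $z$-flat. The case of a cycle with one declared special vertex is immediate. Otherwise, $F$ is connected, has maximum degree four, and has at most $\beta$ vertices of degree at least three. Hence it has at most $2\beta+2$ leaves.

Let $v$ be a special vertex of $F$ that is neither a branch vertex nor a leaf of $F$. Both edges of $v$ are in $F$, and another proper flat $F'$ contains exactly one of them, say $vu$. Since $F'$ is proper, it has a second edge at $u$. If $u$ is a corner of $G$, this edge is parallel to $z$, and $u$ is a leaf of $F$. So $v$ is adjacent in $F$ to a branch vertex or to a leaf.

It follows that $F$ has at most $5\beta+2(2\beta+2)=9\beta+4$ special vertices. Each additional pin has two special neighbors in $F$, and each special vertex has at most four neighbors in $F$. There are therefore at most $2(9\beta+4)$ additional pins. ∎

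We can now state the characterization.

**Theorem 1.** *A reduced shape is simple if and only if its pins can be placed in $\mathbb R^3$ so that, for every proper $a$-flat $F$,*

*(i) the pins of $F$ are distinct points of a plane perpendicular to $a$, and*

*(ii) their placement in this plane has a fitting normal routing.*

*Proof.* A simple drawing satisfies (i), and it satisfies (ii) by Lemma 6. Conversely, Lemma 6 gives a simple drawing of each proper flat that agrees with the placement. Two proper flats share only pins, and every edge belongs to a proper flat. These drawings therefore combine into a drawing of the whole shape. The flats that are not proper are drawn as points or straight paths, so they are simple too. Lemma 1 completes the proof. ∎

**Description and correctness of the algorithm.** Take a tree decomposition of the reduced shape $G$ of width $w$. Replace each bag by the union of the sets $K(F)$ over all proper flats $F$ that meet the bag. Each vertex lies in three flats, so a new bag has at most

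$$s=3(w+1)(27\beta(G)+12)$$

pins. Every set $K(F)$ is contained in some new bag. A pin $v$ occurs in a new bag exactly when the old bag meets the union of the proper flats through $v$. This union is connected, so the bags that contain $v$ form a subtree.

A *state* of a bag specifies the order of its pins, with ties allowed, along each of the three axes. Two placements with the same state differ by a rescaling. By Lemma 6, a state therefore determines whether (i) and (ii) hold for each proper flat whose pins all lie in the bag. The state is *valid* if they hold for all such flats.

Root the decomposition and process it bottom-up. Retain a valid state of a bag if every child has a retained state that agrees with it on their common pins. Accept if the root retains a state.

A placement as in Theorem 1 induces a retained state at every bag. Conversely, suppose that the algorithm accepts, and select agreeing states top-down. When a bag is reached, the pins in it that are already placed are exactly those it shares with its parent. Their coordinates respect the selected state, and the other pins can be inserted in each of the three orders as the state requires. The resulting placement satisfies Theorem 1.

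**Complexity of the algorithm.** An optimal tree decomposition with $O(n)$ bags can be found in linear time for fixed $w$ [2]. A bag has at most $s^{3s}$ states and is relevant to at most $3s$ flats. Each flat is tested by Lemma 6, with the number of pins bounded by Lemma 7.

If the algorithm accepts, we place the pins and draw the proper flats as above. We then sort the flats of each axis by coordinate, break ties arbitrarily, and replace coordinates by ranks. This performs the perturbation of Lemma 1 followed by a rescaling. We have proved the following.

**Theorem 2.** *Let $G$ be an $n$-vertex shape of treewidth $w$, and let $\beta=\beta(G)$. One can test whether $G$ is simple, and compute a simple drawing if it is, in $f(w,\beta)\,n^{O((\beta+1)^2)}$ time, for a computable function $f$.*

**Corollary 1.** *Simplicity can be tested in polynomial time for theta shapes, and for connected shapes of any fixed cyclomatic number.*

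*Proof.* A reduced shape with cyclomatic number $\gamma$ satisfies $\sum_v(\deg(v)-2)=2\gamma-2$, so it has at most $2\gamma-2$ branch vertices. Deleting at most $\gamma$ vertices leaves a forest, so its treewidth is at most $\gamma+1$. Apply Theorem 2. ∎

## 4 Hardness for Partial 2-Trees

Theta graphs are partial 2-trees, but Corollary 1 does not extend to this class unless P = NP. We first construct paths that impose inequalities on their end-vertices (Section 4.1). We then use them to show that both parameters in Theorem 2 are needed (Section 4.2).

### 4.1 Links

For a path from $u$ to $v$, let $\Delta$ be the position of $v$ minus the position of $u$. We consider two kinds of *conditions*.

- **(A)** For some of the axes $a$, the coordinate $\Delta_a$ has a prescribed strict sign.
- **(B)** At least one of $\Delta_y$ and $\Delta_z$ has its prescribed strict sign. In addition, a strict sign may be required for $\Delta_x$.

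Conditions of kind (A) are a basic case of the reachability problem of [5]. A direction is *allowed* if it is not opposite to a sign named in the condition.

A *link* for a condition is a path made of a head, a core, and a tail. The head and the tail each have at least three edges, use only allowed directions, and follow the axes in the cyclic order $x,y,z$. The head finishes with a $z$-edge and the tail starts with an $x$-edge. The first and last directions of a link can thus be any allowed directions.

For kind (A), the core has axes $x,y,z,x,y,z$. Its two edges along an axis both have the prescribed sign if there is one, and they have opposite signs otherwise. For kind (B) with the alternative "$\Delta_y>0$ or $\Delta_z>0$", the core is

$$x,\ -y,\ +z,\ +y,\ -z,\ x,\ +y,\ +z,$$

where the two $x$-edges are signed as for kind (A). The other alternatives are obtained by reflection.

**Lemma 8.** *Let the shape $G$ be obtained from a shape $H$ by adding links, each with new internal vertices and with two distinct vertices of $H$ as end-vertices. Then $G$ is simple if and only if $H$ has a simple drawing that satisfies the conditions of all links.*

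*Proof.* Call the subpath $-y,+z,+y,-z$ of a core its *hook*. If its edges have lengths $\ell_1,\dots,\ell_4$, the first and the last edge meet exactly when $\ell_3\le\ell_1$ and $\ell_2\le\ell_4$. Hence the displacements of the simple drawings of a hook are exactly the vectors of the $yz$-plane with at least one positive coordinate. Every other flat of a link has at most two edges and is simple in any drawing.

Consider a simple drawing of $G$. Each required sign holds, because all edges of the link along that axis have this sign. Each alternative holds, because it holds for the hook and all other $y$- and $z$-edges of the link have allowed directions.

Conversely, take a simple drawing of $H$ that satisfies the conditions, and let $\eta>0$ be small. Give the first and last edge of each link length $\eta$. Give length $\eta/2$ to all other head and tail edges, and to the last two edges of each core of kind (B). Since the conditions are strict, the displacement left for the remaining edges still satisfies the condition. Two core edges along the same axis can realize any required value of that coordinate. For kind (B), a simple hook realizes the required $y$- and $z$-coordinates. We obtain a drawing of $G$.

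A flat of $G$ either lies inside a link, or consists of a flat of $H$ with pendant paths of at most two edges. Consider such a path that leaves a vertex $u$ in direction $d$. Apart from $u$, it lies in the open cone of points whose offset from $u$ in direction $d$ exceeds the absolute values of the other two offsets. The cones of different directions at $u$ are disjoint, and no other edge leaves $u$ in direction $d$. For small $\eta$, the pendant paths therefore create no intersection. All flats are drawn simply, and Lemma 1 applies. ∎

### 4.2 NP-Completeness

We reduce from the satisfiability of formulas in which each clause has three distinct variables and is either *positive* (no literal is negated) or *negative* (all are). This problem is NP-complete. Indeed, 2-colorability of 3-uniform hypergraphs is NP-complete [9], and each hyperedge can be replaced by one positive and one negative clause.

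Let the variables be $1,\dots,\nu$ and the clauses be $C_1,\dots,C_m$, with the positive clauses first. Put $\varepsilon_j=1$ if $C_j$ is positive and $\varepsilon_j=-1$ otherwise.

**Theorem 3.** *Simplicity testing is NP-complete for partial 2-trees of maximum degree four.*

*Proof.* Each clause is represented by a square wave that has one peak for each variable. The waves pass through a common channel, where planarity forces them to be consistent about the variables.

*Construction.* Start with a path $s_{m+1},s_m,\dots,s_0$ in direction $+x$, called the *base*. At each $s_j$ attach a *wave* $W_j$ with directions

$$+y,\ +x,\ (-y,\ +x,\ +y,\ +x)^{\nu+1}.$$

Its horizontal edges are, in order, *peak* 0, *valley* 0, peak 1, …, valley $\nu$, peak $\nu+1$. For $1\le j\le m$, continue from the last vertex of $W_j$ with two *return edges*, in directions $-y$ and $-x$, to a new vertex $t_j$.

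The waves $W_0$ and $W_{m+1}$ bound the channel. Let $a_i$ be the left vertex of peak $i$ of $W_0$, and let $b_i$ be the left vertex of valley $i$ of $W_{m+1}$. For $0\le i\le\nu$, add two links whose first and last directions are $+z$:

- one from $a_i$ to $b_i$, with condition $\Delta_x>0$ and $\Delta_y<0$;
- one from $b_i$ to $a_{i+1}$, with condition $\Delta_x>0$ and $\Delta_y>0$.

For each clause $C_j$, let $p_1,p_2,p_3$ be the left vertices of the peaks of $W_j$ that correspond to its variables, in their order along the wave. Add three new vertices $r_1,r_2,r_3$ and the following links, where $\varepsilon=\varepsilon_j$.

| | Link | Condition | First, last direction |
|---|---|---|---|
| 1 | $s_j\to r_1$ | $\Delta_x<0$ and $\varepsilon\Delta_y>0$ | $+z,\ -x$ |
| 2 | $r_1\to p_1$ | $\varepsilon\Delta_y>0$ or $\Delta_z>0$ | $+z,\ +z$ |
| 3 | $p_1\to r_2$ | $\Delta_z>0$ | $+z,\ +z$ |
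| 4 | $r_1\to r_2$ | $\Delta_x<0$ and ($\varepsilon\Delta_y>0$ or $\Delta_z<0$) | $-x,\ -x$ |
| 5 | $r_2\to r_3$ | $\Delta_x<0$ and $\varepsilon\Delta_y>0$ | $-x,\ -x$ |
| 6 | $r_3\to p_2$ | $\varepsilon\Delta_y>0$ or $\Delta_z>0$ | $+z,\ +z$ |
| 7 | $r_3\to p_3$ | $\varepsilon\Delta_y>0$ or $\Delta_z<0$ | $-z,\ -z$ |
| 8 | $r_3\to t_j$ | $\Delta_x<0$ | $-x,\ +z$ |

The result $G$ is a shape of maximum degree four and size $O(m\nu)$. Let $H$ be $G$ without the edges and internal vertices of its links.

*Treewidth.* The base, the two bounding waves, and their links form, apart from pendant paths, a subdivision of a multigraph on $a_0,b_0,a_1,\dots,a_{\nu+1}$. Adjacent vertices of this multigraph are at most two positions apart in the list, so its treewidth is at most two.

The part of $G$ for clause $C_j$ meets the rest only in $s_j$. It is a subdivision of a graph with the path decomposition

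$$\{s_j,r_1,p_1\},\ \{r_1,p_1,r_2\},\ \{p_1,r_2,r_3\},\ \{p_1,p_2,r_3\},\ \{p_2,p_3,r_3\},\ \{p_3,t_j,r_3\}.$$

Thus $G$ is a partial 2-tree. By Lemma 8, it remains to show that the formula is satisfiable if and only if $H$ has a simple drawing that satisfies all conditions.

*From an assignment to a drawing.* Let $h_i=-1$ if variable $i$ is false, and let $h_i=1$ for all other $i\in\{0,\dots,\nu+1\}$. Put $d_j=j/(4m+4)$. In the plane $z=0$, place $s_j$ at $(-d_j,0)$. Draw peak $i$ of $W_j$ at height $h_i+d_j$, from abscissa $2i-d_j$ to $2i+1+d_j$, and draw the valleys of $W_j$ at height $-2+d_j$. Place $t_j$ at $(-1,-3-d_j)$.

The waves and their return edges run parallel to one another, and this drawing is simple. The channel conditions hold, since $a_i=(2i,h_i)$ and $b_i=(2i+5/4,\,-7/4)$.

For each clause $C_j$, give $r_1,r_2,r_3$ decreasing abscissae between $x(s_j)$ and $x(t_j)$, using different values for different clauses. Each of the three vertices $p_l$ satisfies $\varepsilon y(p_l)\ge-5/4$, and one whose literal is true satisfies $\varepsilon y(p_l)\ge 3/4$. Choose a true literal and set the pairs $(\varepsilon y,z)$ as follows.

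| True literal at | $r_1$ | $r_2$ | $r_3$ |
|---|---|---|---|
| $p_1$ | $(0.1,\ 2)$ | $(-3,\ 1)$ | $(-2,\ 1)$ |
| $p_2$ | $(0.1,\ -1)$ | $(0.2,\ 1)$ | $(0.3,\ 1)$ |
| $p_3$ | $(0.1,\ -1)$ | $(0.2,\ 1)$ | $(0.3,\ -1)$ |

In each row all eight conditions hold. The new vertices are distinct points outside the plane $z=0$, so the drawing of $H$ is simple.

*From a drawing to an assignment.* Take a simple drawing of $H$ that satisfies the conditions, with the base on the line $y=z=0$. The conditions are strict, so after a small perturbation all vertical edges have distinct abscissae.

Two disjoint $x$-monotone curves have the same vertical order throughout their common range of abscissae. For $j<j'$, the base from $s_{j'}$ to $s_j$ followed by $W_j$ is such a curve, and it starts directly below peak 0 of $W_{j'}$. Hence $W_{j'}$ lies above this curve wherever both are defined.

**Claim 1.** *For $1\le j\le m$, the wave $W_j$ ends to the right of $a_{\nu+1}$.*

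*Proof of the claim.* Let $X$ be the abscissa of the last vertex of $W_j$, and suppose that $X\le x(a_{\nu+1})$. The curve $L$ formed by the base from $s_j$ to $s_0$ and by $W_0$ then spans $[x(s_j),X]$. The vertical return edge of $W_j$ starts above $L$ and avoids it. So the horizontal return edge starts above $L$ and below $W_j$.

Links 1, 4, 5, and 8 give $x(t_j)<x(s_j)$. The horizontal return edge therefore stays between $L$ and $W_j$ until it reaches abscissa $x(s_j)$. There it meets the first edge of $W_j$, a contradiction. ∎

**Claim 2.** *For each $i$, the height of peak $i$ of $W_j$ increases with $j\in\{1,\dots,m\}$.*

*Proof of the claim.* By the channel conditions and Claim 1, the wave $W_j$ spans the abscissae

$$x(a_0)<x(b_0)<x(a_1)<\dots<x(b_\nu)<x(a_{\nu+1}).$$

It passes above every $a_i$ and below every $b_i$, and $b_i$ is lower than both $a_i$ and $a_{i+1}$. Hence $W_j$ has a vertical edge in each of the $2\nu+2$ gaps of this list. Besides its first edge, which lies to the left of $a_0$, it has exactly $2\nu+2$ vertical edges. Each gap thus contains exactly one of them, and peak $i$ spans the abscissa $x(a_i)$. The claim follows from the order of the waves at this abscissa. ∎

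**Claim 3.** *For each clause, $\varepsilon y(p_l)>0$ for some $l\in\{1,2,3\}$.*

*Proof of the claim.* Suppose not. Link 1 gives $\varepsilon y(r_1)>0$, so link 2 forces $z(r_1)<0$. Link 3 gives $z(r_2)>0$, so link 4 forces $\varepsilon y(r_2)>\varepsilon y(r_1)$. Link 5 then gives $\varepsilon y(r_3)>0$. Now link 6 forces $z(r_3)<0$, whereas link 7 forces $z(r_3)>0$. ∎

Set variable $i$ to true exactly when peak $i$ has positive height in the wave of some positive clause. By Claim 3, all positive clauses are satisfied. By the same claim, each negative clause has a variable whose peak has negative height in the wave of that clause. The positive clauses come first, so by Claim 2 this peak has negative height in all their waves. The variable is therefore false, and the negative clause is satisfied. This completes the proof of Theorem 3. ∎

The reduction above uses a flat with many branch vertices. If the treewidth is unrestricted, one branch vertex per flat is enough.

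**Theorem 4.** *Simplicity testing is NP-complete for shapes $G$ of maximum degree four with $\beta(G)\le1$.*

*Proof.* Let $H$ consist of two isolated vertices $v_o$ and $u_o$ for each occurrence $o$ of a variable in a clause. Add the following links.

- For each occurrence $o$ in $C_j$, add a link from $v_o$ to $u_o$ with condition "$\varepsilon_j\Delta_y>0$ or $\Delta_z>0$".
- Order the three occurrences of each clause cyclically. Whenever $o'$ follows $o$, add a link from $u_o$ to $v_{o'}$ with condition $\Delta_z>0$.
- Whenever $o'$ is the next occurrence of the variable of $o$, in the order of the clauses, add links from $u_o$ to $u_{o'}$ and from $v_{o'}$ to $v_o$, both with condition $\Delta_y>0$.

Links of the first two types start and finish in direction $+z$, and those of the third type in direction $+y$. The result is a shape of maximum degree four. Each of its flats contains at most one vertex of $H$, and hence at most one branch vertex.

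Suppose that a placement of $H$ satisfies the conditions, and put $D_o=y(u_o)-y(v_o)$. The coordinate $z$ cannot increase along all six links of a clause. So each clause $C_j$ has an occurrence with $\varepsilon_jD_o>0$. Also, $D_o$ increases along the occurrences of each variable. Set a variable to true exactly when one of its positive occurrences has $D_o>0$. Since positive occurrences precede negative ones, every clause is satisfied.

Conversely, take a satisfying assignment. For an occurrence $o$ in $C_j$, put $y(u_o)=j+m+1$ if its variable is true and $y(u_o)=j-m-1$ otherwise. Put $y(v_o)=-y(u_o)$. In each clause choose an occurrence $o$ whose literal is true, and let $z$ increase along the five links from $u_o$ around to $v_o$. Give all vertices distinct abscissae. All conditions hold, and Lemma 8 completes the reduction. ∎

## 5 Final Remarks and Open Problems

Simplicity of orthogonal 3D shapes can be decided in polynomial time for theta graphs and for every fixed cyclomatic number, and it is NP-complete for partial 2-trees. In particular, unless NP = coNP, the non-simple shapes of partial 2-trees cannot be characterized by obstructions that are verifiable in polynomial time.

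Our characterization is less explicit than the one for cycles [4], because it involves integer parameters and is not a finite list of patterns. Enumerating these parameters gives a polynomial of high degree, which we have not tried to optimize. We leave three questions open.

1. Can theta shapes be tested in linear time?
2. Is simplicity testing fixed-parameter tractable in the cyclomatic number? By Section 3.2, it would suffice to improve Lemma 6 to $f(k)\,n^{O(1)}$ time.
3. Does Theorem 3 hold for maximum degree three?

## References

[1] S. Bhore, R. Ganian, L. Khazaliya, F. Montecchiani, and M. Nöllenburg. Extending orthogonal planar graph drawings is fixed-parameter tractable. arXiv:2302.10046, 2023.

[2] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.*, 25(6):1305–1317, 1996.

[3] F. Brandenburg, D. Eppstein, M. T. Goodrich, S. Kobourov, G. Liotta, and P. Mutzel. Selected open problems in graph drawing. In *Graph Drawing 2003*, LNCS 2912, pages 515–539. Springer, 2004.

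[4] G. Di Battista, E. Kim, G. Liotta, A. Lubiw, and S. Whitesides. The shape of orthogonal cycles in three dimensions. *Discrete Comput. Geom.*, 47(3):461–491, 2012.

[5] G. Di Battista, G. Liotta, A. Lubiw, and S. Whitesides. Embedding problems for paths with direction constrained edges. *Theoret. Comput. Sci.*, 289(2):897–917, 2002.

[6] G. Di Battista, G. Liotta, and F. Vargiu. Spirality and optimal orthogonal drawings. *SIAM J. Comput.*, 27(6):1764–1811, 1998.

[7] E. Di Giacomo, G. Liotta, and M. Patrignani. Orthogonal 3D shapes of theta graphs. In *Graph Drawing 2002*, LNCS 2528. Springer, 2002.

[8] E. Di Giacomo, G. Liotta, and M. Patrignani. A note on 3D orthogonal drawings with direction constrained edges. *Inform. Process. Lett.*, 90(2):97–101, 2004.

[9] L. Lovász. Coverings and colorings of hypergraphs. In *Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing*, pages 3–12, 1973.

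[10] M. Patrignani. Complexity results for three-dimensional orthogonal graph drawing. *J. Discrete Algorithms*, 6(1):140–161, 2008.

[11] M. Schaefer, E. Sedgwick, and D. Štefankovič. Algorithms for normal curves and surfaces. In *COCOON 2002*, LNCS 2387. Springer, 2002.

[12] A. Schrijver. Finding $k$ disjoint paths in a directed planar graph. *SIAM J. Comput.*, 23(4):780–788, 1994.

[13] R. Tamassia. On embedding a graph in the grid with the minimum number of bends. *SIAM J. Comput.*, 16(3):421–444, 1987.

[14] G. Vijayan and A. Wigderson. Rectilinear graphs and their embeddings. *SIAM J. Comput.*, 14(2):355–372, 1985.
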